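\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dCen}{d_{\mathrm{cen}}}
\newcommand{\dWard}{d_{\mathrm{Ward}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\aff}{\operatorname{aff}}

\title{Parallel Hierarchical Agglomerative Clustering\\ in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Agglomerative Clustering (HAC) builds a hierarchy on $n$ points in $\R^k$ by always joining two nearest clusters. Bateni et al.\ (2025) gave NC algorithms for $(1+\eps)$-approximate HAC on inputs of polynomial aspect ratio, with Ward's linkage when $k=O(\log\log n/\log\log\log n)$ and with centroid linkage when $k=O(1)$.

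We remove the restriction on the dimension for Ward's linkage. Our algorithm is deterministic and has polylogarithmic depth in every dimension. Its work is $\tO(kn^2)$ in general and $\tO(n)$ for $k=O(\log\log n)$. It rests on a slight perturbation of Ward's linkage under which a large cluster has few small neighbors, regardless of $k$. For centroid linkage no such extension is likely: we prove that $(1+10^{-6})$-approximate HAC is P-hard already for $k=O(\log n)$, and that an NC algorithm for any $k=\omega(1)$ would put P in space $N^\delta$ for every $\delta>0$. We also show that the worst-case height of a centroid hierarchy depends on the dimension as $k^{k/2}$, up to a factor $2^{O(k)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The input to Hierarchical Agglomerative Clustering (HAC) is a set of $n$ points in $\R^k$ together with a \emph{linkage function} $d$, which measures how far apart two clusters are. Each point starts as its own cluster. A step replaces two clusters $A,B$ by $A\cup B$, and $d(A,B)$ is called the \emph{value} of this merge. The $n-1$ steps form a binary tree, the \emph{dendrogram}. A sequence of merges is a \emph{$c$-approximate HAC} if each value is at most $c$ times the least linkage between two clusters present at that step. The case $c=1$ is exact HAC.

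We study two standard linkage functions, both defined through the centroid $\mu(A)=\frac1{|A|}\sum_{x\in A}x$.
\begin{itemize}
\item \textbf{Centroid linkage} is $\dCen(A,B)=\|\mu(A)-\mu(B)\|$.
\item \textbf{Ward's linkage} is the rise in $k$-means cost caused by the merge. It has the closed form (see, e.g., \cite[Appendix A]{source})
\[
\dWard(A,B)=\frac{\|\mu(A)-\mu(B)\|^2}{1/|A|+1/|B|}.
\]
\end{itemize}

Polylogarithmic depth is known to be achievable for single linkage \cite{single} and for $(1+\eps)$-approximate average linkage \cite{parhac}, while exact average linkage on graphs is hard to parallelize \cite{parhac,hard}. Centroid and Ward's linkage are more difficult, because an approximate merge can create a pair closer than any that existed before it. Both have subquadratic sequential approximations \cite{abboud,centroid}. There is also a practical parallel implementation of exact Ward's HAC \cite{parchain} and a distributed $O(\log^2 n)$-approximation for centroid HAC \cite{lattanzi}.

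The closest earlier work is by Bateni, Dhulipala, Fletcher, Gowda, Hershkowitz, Jayaram and {\L}\k{a}cki \cite{source}, and to our knowledge its bounds are still the best available. They study a class of ``well-behaved'' linkage functions that contains both of ours. Assuming polynomial aspect ratio, they bound the height of every $c$-approximate dendrogram by $\tO((ck)^{O(k)})$. From this they derive $(1+\eps)$-approximate algorithms of near-linear work and polylogarithmic depth, for Ward's linkage when $k=O(\log\log n/\log\log\log n)$ and for centroid linkage when $k=O(1)$. They also prove that $(1+n^{-7})$-approximate centroid HAC in $\R^n$ is hard for the comparator circuit class CC.

A wide gap remains. Their depth bound grows with the height of the worst approximate dendrogram, and on a regular simplex this height is $n-1$. Their hardness result does not cover Ward's linkage, constant $\eps$, or moderate dimension. We therefore ask:

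\begin{quote}\centering\textit{For constant $\eps$, in which dimensions do Ward's and centroid linkage have $(1+\eps)$-approximate NC algorithms?}\end{quote}

\section{Our Contributions}

Our main result, Theorem~\ref{thm:ward}, is that Ward's linkage has such an algorithm in \emph{every} dimension. For centroid linkage and small constant $\eps$ we show, under a complexity assumption, that only constant dimension is possible. The table summarizes the results for polynomial aspect ratio.

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Bateni et al.\ \cite{source} & This paper\\
\midrule
Ward's, polylog depth & $k=O(\log\log n/\log\log\log n)$ & all $k$\\
\quad with $\tO(n)$ work & same $k$, randomized & $k=O(\log\log n)$, deterministic\\
Exact centroid, height & $\tO(k^{O(k)})$ & $2^{O(k)}k^{k/2}\log n$, and $k^{k/2}$ is tight\\
Centroid, hardness & CC-hard, $\eps=n^{-7}$, $k=n$ & P-hard, $\eps=10^{-6}$, $k=O(\log n)$\\
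\bottomrule
\end{tabular}
\end{center}

As in \cite{source}, inputs are scaled so that the linkage between any two points lies in $[1,\rho]$, and $\rho$ is the \emph{aspect ratio}. We count work and depth with unit-cost arithmetic, including rounding. The notation $\tO$ hides $\poly(\log(nk))$ factors.

\subsection{Biased Ward's Linkage}

We spend most of the permitted error on changing the linkage function. Fix $\eps\in(0,1]$, let $H_x=\sum_{i\le x}1/i$, and set
\[
\gamma=\frac1{\lceil 8H_n/\eps\rceil},\qquad K=\frac{16}{\gamma},\qquad \eta=\frac{\gamma}{4K}.
\]

\begin{definition}[Biased Ward's Linkage]
Let $r(x)=(1-\gamma H_x)/x$ and $R(a,b)=r(a)+r(b)+\gamma/(a+b)$. The biased Ward's linkage of disjoint clusters $A,B$ is
\[
D(A,B)=\frac{\|\mu(A)-\mu(B)\|^2}{R(|A|,|B|)}.
\]
\end{definition}

Setting $\gamma=0$ would give $\dWard$. The algorithm uses three properties of $D$, proved in Section~\ref{sec:bias}. First, the bias is small.

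\begin{lemma}[Accuracy]\label{lem:acc}
$(1-\eps/8)\,D(A,B)\le \dWard(A,B)\le D(A,B)$.
\end{lemma}

Second, several kinds of merges preserve a lower bound on $D$. Part (a) below is the classical reducibility property, and part (c) is an analogue of the weak reducibility of Ward's linkage in \cite{source}. Part (b) is false for $\dWard$ for every $\eta>0$.

\begin{lemma}[Robust Reducibility]\label{lem:red}
Let $t>0$ and let $A,B,C$ be disjoint clusters with $|B|\le|A|$, $D(A,C)\ge t$ and $D(B,C)\ge t$. Then $D(A\cup B,C)\ge t$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D(A,B)\le t$;
\item[(b)] $D(A,B)\le(1+\eta)t$ and $|A|\le K|B|$;
\item[(c)] $D(A,B)\le 2t$ and $D(A,B)\le D(B,C)$.
\end{enumerate}
\end{lemma}

Third, $D$ obeys a packing bound in which the dimension does not appear.

\begin{lemma}[Dimension-Free Packing]\label{lem:pack}
Let $A,B_1,\dots,B_m$ be disjoint clusters with $|A|>Ks$ and $s\le|B_i|<2s$. If $D(A,B_i)<T$ for all $i$ and $D(B_i,B_j)\ge T$ for all $i\ne j$, then $m\le 2K$.
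\end{lemma}

\subsection{Parallel Ward's HAC in Arbitrary Dimensions}

\begin{theorem}[Main Theorem]\label{thm:ward}
For every $k$ and every $\eps\in(0,1]$, a $(1+\eps)$-approximate Ward's HAC of $n$ points in $\R^k$ can be computed deterministically with
\[
\tO\big(\eps^{-3}\log(2\rho)\big)\text{ depth}\quad\text{and}\quad
\tO\big(\eps^{-3}\log(2\rho)\cdot\min\{kn^2,\,2^{O(k)}n\}\big)\text{ work}.
\]
Its dendrogram has height $O(\eps^{-3}\log^5 n\,\log(n\rho))$. In particular, for constant $\eps$ and $\rho=\poly(n)$ the problem is in NC, with no restriction on $k$.
\end{theorem}

In high dimensions the work is, up to logarithmic factors, that of computing all pairwise distances directly. We do not obtain subquadratic work there.

\subsubsection{Intuition for Parallel Ward's HAC}

Place a very large cluster at the origin and singletons at the unit vectors $e_1,\dots,e_m$. Each singleton has Ward's linkage just under $1$ to the origin, so the large cluster may swallow them one at a time. However, two singletons have linkage exactly $1$. An approximate HAC can instead pair them up and build a balanced tree.

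The term $\gamma/(a+b)$ in $R$ enforces this choice by slightly favoring merges between clusters of similar size. If small clusters are close to a large one but not to each other, then seen from the large one they make pairwise obtuse angles, with a margin of order $\gamma$. By a classical argument (see Rankin \cite{rankin}), only $O(1/\gamma)$ vectors can do so in any dimension.

Like \cite{parhac,source}, we work through geometrically increasing thresholds, and like \cite{abboud,source} we group clusters by size. Clusters of similar size are merged by maximal matchings. These merges are not exactly minimal, and the term $\gamma H_x$ absorbs the error. Each remaining small cluster then proposes to its nearest neighbor, and the packing bound ensures that few proposals collide. Section~\ref{sec:algo} has the details.

\subsection{Bounds on Dendrogram Height}

For centroid linkage we find the sharp exponent in the height bound of \cite{source}. As there, ties may be broken arbitrarily.

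\begin{theorem}\label{thm:height}
Every $c$-approximate centroid HAC in $\R^k$ has height at most $2^{O(k)}c^k\,k^{k/2}\log(n\rho)$. For every $k$ there is an input in $\R^k$ with $n\le 2^{O(k)}k^{k/2}$ and $\rho=\poly(n)$ on which some exact centroid HAC has height at least $2^{-O(k)}k^{k/2}$.
\end{theorem}

A footnote in \cite{source} suggests a lower bound of $\Omega(k^k)$ from points packed on a sphere. A sphere holds only $2^{O(k)}$ points at the separation used there, so our lower bound needs a different construction.

\subsubsection{Intuition for Bounds on Dendrogram Height}

The upper bound follows the potential argument of \cite{source}, with their exponential kernel replaced by a Gaussian. The lower bound uses the fact that a unit cube collapses to its center by merges of value $1$, although its vertices are at distance $\sqrt k/2$ from the center. About $k^{k/2}$ rotated cubes fit around one center. See Section~\ref{sec:height}.

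\subsection{Impossibility of Parallelism for Centroid Beyond Constant Dimensions}

We use the decision problem of \cite{source}.

\begin{definition}[$(1+\eps)$-Approximate Promise Decision HAC]
The input is a point set with three marked points $u_1,u_2,u_3$. It is promised that the same two of them are the first to share a cluster in all $(1+\eps)$-approximate HACs. The task is to decide whether these two are $u_1$ and $u_2$.
\end{definition}

\begin{theorem}\label{thm:hard}
For $0\le\eps\le10^{-6}$, $(1+\eps)$-approximate promise decision HAC with $\dCen$ is P-hard under logspace reductions, even when $k=O(\log n)$ and $\rho=\poly(n)$.
\end{theorem}

Thus Theorem~\ref{thm:ward} does not extend to all well-behaved linkage functions unless $\mathrm{P}=\mathrm{NC}$. A stronger assumption rules out all unbounded dimensions. Here circuits are logspace-uniform and have bounded fan-in.

\begin{theorem}\label{thm:lowhard}
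Assume $\mathrm{P}\not\subseteq\bigcap_{\delta>0}\mathrm{DSPACE}(N^\delta)$. Let $0\le\eps\le10^{-6}$, and consider $(1+\eps)$-approximate promise decision HAC with $\dCen$ and $\rho=\poly(n)$.
\begin{enumerate}
\item If for each fixed $k$ the problem in $\R^k$ has circuits of depth $O(\log^{a(k)}n)$, then $a(k)=\Omega(k)$.
\item If $k(n)\to\infty$, then the problem in dimensions up to $k(n)$ is not in NC.
\end{enumerate}
\end{theorem}

Part 1 matches the depth $\log^{O(k)}n$ achieved in \cite{source} for fixed $k$. If the assumption failed, then $\mathrm{P}\neq\mathrm{PSPACE}$ would follow, and circuits of size $s$ could be evaluated in space $O(s^\delta)$ for every $\delta>0$. For comparison, Williams \cite{williams} achieves space $\sqrt s\cdot\poly(\log s)$.

\subsubsection{Intuition for Hardness}

As in \cite{source}, we use heavy points in nearly orthogonal directions. Among such points, a merged cluster is closer to every other point than those points are to each other. HAC is therefore forced to keep growing this one cluster, which we call a \emph{token}, until it hits a much heavier point. Small inner products steer the token. Each token evaluates one gate by testing whether earlier tokens have removed certain points.

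The difficulty is to make the gates run in order. With constant $\eps$ and polynomial aspect ratio there are only $O(\log n)$ distinguishable distances, so we cannot schedule events by distance as \cite{source} does. Instead we let HAC launch tokens in any order, and send them through a network that delivers the $g$th token launched to gate $g$. This idea is borrowed from renaming networks in distributed computing \cite{renaming}. The proofs are in Section~\ref{sec:hard}.

\section{Proving the Properties of Biased Ward's Linkage}\label{sec:bias}

In this section $a,b,c$ are the sizes of $A,B,C$. We write $w=a+b$, $\alpha=a/w$ and $\beta=b/w$. Since $\mu(A\cup B)=\alpha\mu(A)+\beta\mu(B)$, expanding squares gives, for every $x\in\R^k$,
\begin{equation}\label{eq:stewart}
\|\mu(A\cup B)-x\|^2=\alpha\|\mu(A)-x\|^2+\beta\|\mu(B)-x\|^2-\alpha\beta\|\mu(A)-\mu(B)\|^2 .
\end{equation}

\subsection{Accuracy}

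\begin{proof}[Proof of Lemma~\ref{lem:acc}]
For $1\le x\le n$ we have $\gamma\le\gamma H_x\le\eps/8$. Hence
\begin{equation}\label{eq:r}
r(a)\ge\frac{1-\eps/8}{a}>0\qquad\text{and}\qquad r(a)+\frac{\gamma}{a+b}\le\frac1a .
\end{equation}
It follows that
\begin{equation}\label{eq:R}
(1-\eps/8)\Big(\frac1a+\frac1b\Big)\le R(a,b)\le\frac1a+\frac1b ,
\end{equation}
which gives the lemma.
\end{proof}

\subsection{Robust Reducibility}

The main point is that $R$ satisfies a version of \eqref{eq:stewart} with room to spare.

\begin{lemma}\label{lem:slack}
$\alpha R(a,c)+\beta R(b,c)-\alpha\beta R(a,b)-R(w,c)\ge\alpha\beta\gamma/w$.
\end{lemma}
\begin{proof}
We have $H_w-H_a\ge b/w=\beta$, and likewise $H_w-H_b\ge\alpha$. So the terms involving $r$ add up to
\[
\alpha^2r(a)+\beta^2r(b)-r(w)=\frac\gamma w\big(\alpha(H_w-H_a)+\beta(H_w-H_b)\big)\ge\frac{2\alpha\beta\gamma}{w}.
\]
The other terms add up to
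\[
\gamma\Big(\frac{\alpha}{a+c}+\frac{\beta}{b+c}-\frac1{w+c}\Big)-\frac{\alpha\beta\gamma}{w}\ge-\frac{\alpha\beta\gamma}{w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Define the excess of a pair by
\[
e(X,Y)=\|\mu(X)-\mu(Y)\|^2-tR(|X|,|Y|)=(D(X,Y)-t)\,R(|X|,|Y|).
\]
We know that $e(A,C),e(B,C)\ge0$, and we want $e(A\cup B,C)\ge0$. By \eqref{eq:stewart} and Lemma~\ref{lem:slack},
\begin{equation}\label{eq:excess}
e(A\cup B,C)\ge\alpha\,e(A,C)+\beta\,e(B,C)+\alpha\beta\Big(\frac{\gamma t}{w}-e(A,B)\Big).
\end{equation}

In case (a) we have $e(A,B)\le0$, so \eqref{eq:excess} suffices.

In case (b) we have $w\le2Kb$. By \eqref{eq:R}, $e(A,B)\le2\eta t/b\le4K\eta t/w=\gamma t/w$, so \eqref{eq:excess} again suffices.

In case (c), let $\theta=D(A,B)-t$. By case (a) we may assume $0\le\theta\le t$. Then $e(A,B)=\theta R(a,b)$ and $e(B,C)\ge\theta R(b,c)\ge\theta r(b)$. Since $a\ge b$,
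\[
r(b)-\alpha R(a,b)=\beta r(b)-\alpha r(a)-\frac{\alpha\gamma}{w}=\frac{\gamma(H_a-H_b)}{w}-\frac{\alpha\gamma}{w}\ge-\frac{\alpha\gamma}{w}.
\]
Now \eqref{eq:excess} gives $e(A\cup B,C)\ge\alpha\beta\gamma(t-\theta)/w\ge0$.
\end{proof}

\subsection{Dimension-Free Packing}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $b_i=|B_i|$ and $v_i=\mu(B_i)-\mu(A)$. By \eqref{eq:R}, $\|v_i\|^2<TR(a,b_i)\le2T/s$. For $i\ne j$,
\begin{align*}
2\langle v_i,v_j\rangle&=\|v_i\|^2+\|v_j\|^2-\|v_i-v_j\|^2\le T\big(R(a,b_i)+R(a,b_j)-R(b_i,b_j)\big)\\
&=T\Big(2r(a)+\frac\gamma{a+b_i}+\frac\gamma{a+b_j}-\frac\gamma{b_i+b_j}\Big)
\le T\Big(\frac2a-\frac\gamma{4s}\Big)\le-\frac{\gamma T}{8s}.
\end{align*}
The last two steps use \eqref{eq:r} and $a>16s/\gamma$. Therefore, if $m\ge1$,
\[
0\le\Big\|\sum_i v_i\Big\|^2<\frac{2mT}{s}-\binom m2\frac{\gamma T}{8s}.
\]
So $m-1<32/\gamma=2K$. As $K$ is an integer, $m\le 2K$.
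\end{proof}

\section{A Parallel Algorithm for Ward's HAC}\label{sec:algo}

In this section we prove Theorem~\ref{thm:ward}.

\subsection{Algorithm Description}

Algorithm~\ref{alg} runs in \emph{phases}, each with a lower threshold $t$ and an upper threshold $T=(1+\eta)t$. Two current clusters are \emph{close} if their biased linkage is less than $T$. A phase removes all close pairs in \emph{stages} $s=1,2,4,\dots$. During stage $s$, a cluster is \emph{small} if its size lies in $[s,2s)$ and \emph{large} if its size exceeds $Ks$. A stage consists of \emph{rounds} of simultaneous merges.

\begin{algorithm}[h]
\caption{Parallel Ward's HAC}\label{alg}
\begin{algorithmic}[1]
\State Start with singleton clusters and $t\gets1$
\While{there are at least two clusters} \Comment{phase}
  \State $T\gets(1+\eta)t$
  \For{$s=1,2,4,\dots,2^{\lfloor\log_2n\rfloor}$} \Comment{stage}
    \For{$i=1,\dots,K$} \Comment{matching round}
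      \State Form the graph of close pairs $\{A,B\}$ with $B$ small and $A$ not large
      \State Merge the pairs of a maximal matching of this graph
    \EndFor
    \While{some small cluster is in a close pair} \Comment{proposal round}
      \State Each such cluster proposes to a $D$-nearest other cluster
      \State Each cluster that receives a proposal merges with one of its proposers
    \EndWhile
  \EndFor
  \State $t\gets T$
\EndWhile
\end{algorithmic}
\end{algorithm}

The output lists the merges round by round. Within a round they are listed in nondecreasing order of $D$.

\subsection{Correctness}

\begin{lemma}\label{lem:struct}
Every round merges disjoint close pairs. In stage $s$:
\begin{enumerate}
\item[(i)] every cluster in a close pair has size at least $s$;
\item[(ii)] once the matching rounds are over, every cluster close to a small cluster is large.
\end{enumerate}
When a phase ends, no close pair remains.
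\end{lemma}
\begin{proof}
We use induction over the rounds. If a round merges disjoint close pairs, Lemma~\ref{lem:red}(a) with threshold $T$ gives the following.
\begin{quote}
$(*)$ If $C$ is not merged in the round and is close to a new cluster $A\cup B$, then $C$ was close to $A$ or to $B$.
\end{quote}

Statement (i) is trivial for $s=1$. It is preserved during a stage, because new clusters have size at least $2s$, and by $(*)$ a cluster of size less than $s$ gains no close partner. When the stage ends no small cluster is in a close pair, so (i) holds for $2s$. After the last stage $2s>n$, so no close pair is left.

For (ii), we claim that after $i$ matching rounds, every non-large cluster $A'$ close to a small cluster $B$ has size at least $(i+1)s$. For $i=0$ this is (i). Let $i\ge1$. Since $B$ is small, it was not created in round $i$. By maximality of the matching, $A'$ must have been created in round $i$. By $(*)$, $A'=A\cup A''$ where $A$ was close to $B$. The cluster $A$ is not large, so $|A|\ge is$. Also $|A''|\ge s$ by (i), and the claim follows.

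No non-large cluster has size $(K+1)s$ or more, so (ii) holds after $K$ matching rounds. While (ii) holds, every proposal goes from a small cluster to a large cluster close to it. A proposal round therefore merges disjoint close pairs. It creates only large clusters, so it preserves (ii).
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg} outputs a $(1+\eps)$-approximate Ward's HAC.
\end{lemma}
\begin{proof}
Perform the merges one at a time, in output order. We show that all pairs of current clusters always satisfy $D\ge t$. This holds initially by Lemma~\ref{lem:acc}. It holds when $t$ is raised by Lemma~\ref{lem:struct}.

A merge in a matching round joins a close pair whose sizes both lie in $[s,Ks]$. It preserves the invariant by Lemma~\ref{lem:red}(b).

Now let $(A_1,B_1),(A_2,B_2),\dots$ be the merges of a proposal round, where $B_i$ is the proposer. Put $t_i=D(A_i,B_i)$, so that $t_1\le t_2\le\dots<T\le2t$. Let $C\ne A_i,B_i$ be a cluster present just before merge $i$. We claim that $D(B_i,C)\ge t_i$.

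If $C$ was present when the round began, this holds because $B_i$ proposed to a nearest cluster. Otherwise $C=A_j\cup B_j$ for some $j<i$. For the same reason, $D(A_j,B_i)$ and $D(B_j,B_i)$ are at least $t_i$, while $D(A_j,B_j)=t_j\le t_i$. Lemma~\ref{lem:red}(a) with threshold $t_i$ gives the claim. Lemma~\ref{lem:red}(c) now yields $D(A_i\cup B_i,C)\ge t$, so the invariant is preserved.

By Lemma~\ref{lem:acc}, every merged pair has $\dWard<(1+\eta)t$, and at that moment every pair has $\dWard\ge(1-\eps/8)t$. Since $\eta\le\eps/8$, the ratio is at most $1+\eps$.
\end{proof}

\subsection{Work and Depth}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg} ends after $O(\eps^{-3}\log^5n\,\log(n\rho))$ rounds.
\end{lemma}
\begin{proof}
In a proposal round no two small clusters are close, by Lemma~\ref{lem:struct}(ii). So by Lemma~\ref{lem:pack} each large cluster receives at most $2K$ proposals, and at least a $1/(2K)$ fraction of the proposers are merged. By $(*)$ no new proposers appear. Hence a stage has $O(K\log n)$ rounds and a phase has $O(K\log^2n)$.

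Input points, and therefore centroids, are at squared distance at most $2\rho$. Thus $\dWard\le n\rho/2$ and $D\le n\rho$ for all pairs of clusters. A phase with $T>n\rho$ must end with a single cluster, so there are $O(\eta^{-1}\log(n\rho))$ phases. Finally, $K/\eta=O(\gamma^{-3})=O(\eps^{-3}\log^3n)$.
\end{proof}

\begin{lemma}\label{lem:round}
A round can be executed deterministically with $\tO(1)$ depth and $\tO(\min\{kn^2,2^{O(k)}n\})$ work.
\end{lemma}
\begin{proof}
We store the size and the coordinate sum of each cluster. It suffices to list the close pairs that contain a small cluster. Given this list, proposals are resolved by sorting. For the matchings we use the algorithm of Israeli and Shiloach \cite{matching}, which finds a maximal matching of a graph $(V,E)$ deterministically in $O(\log^3|V|)$ time on $O(|V|+|E|)$ CRCW processors. Testing all pairs produces the list with $O(kn^2)$ work.

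Alternatively, take a grid whose side $h$ is a power of two with $t/(8sk)\le h^2\le t/(2sk)$. By the invariant $D\ge t$ and \eqref{eq:R}, the centroids of two small clusters are at squared distance at least $7t/(8s)>kh^2$. So each cell holds at most one of them.

By Lemma~\ref{lem:struct}(i), the centroids of a close pair are at squared distance less than $2T/s\le32kh^2$. Their cell indices therefore differ by an integer vector of $\ell_1$ norm at most $\sqrt k\sqrt{32k}+k\le7k$. There are at most $2^k\binom{8k}{k}\le2^{9k}$ such vectors. We sort the small clusters by cell, and every cluster looks up all of these offsets in parallel by binary search. This takes $\tO(2^{O(k)}n)$ work. We use whichever method is cheaper.
\end{proof}

\subsection{Final Result}

\begin{proof}[Proof of Theorem~\ref{thm:ward}]
Correctness, work and depth follow from Lemmas~\ref{lem:correct}, \ref{lem:rounds} and~\ref{lem:round}. Each round merges disjoint pairs, so the height is at most the number of rounds.

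For membership in NC, note that on rational inputs all numbers have polynomially many bits. Indeed, they are obtained by short formulas from sums of input points, harmonic numbers, and powers of $1+\eta$ with polylogarithmic exponent. Arithmetic on such numbers is in NC.
\end{proof}

\section{Height Bounds for Centroid HAC}\label{sec:height}

The two lemmas of this section prove Theorem~\ref{thm:height}.

\subsection{Upper Bound with a Gaussian Potential}

\begin{lemma}
Every $c$-approximate centroid HAC in $\R^k$ has height $O\big((20c)^k\,\Gamma(k/2+1)\log(n\rho)\big)$.
\end{lemma}
\begin{proof}
Fix an input point and let $X$ denote its current cluster. Split the merges into \emph{epochs}: an epoch whose first merge has value $\delta$ ends just before the next merge of value more than $2\delta$. The first value is at least $1$ and all values are at most $\rho$, so there are at most $1+\log_2\rho$ epochs. At most $\log_2n$ merges increase $\lfloor\log_2|X|\rfloor$. Removing them cuts the epochs into at most $1+\log_2(n\rho)$ \emph{periods}. We bound the number of merges of $X$ in one period.

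Let $\delta$ be the first value of the enclosing epoch, and let $X$ start the period with size $a$ and centroid $x$. During the period $X$ gains fewer than $a$ points, and gaining $b$ points moves its centroid by at most $2\delta b/a$. So $X$ stays within $2\delta$ of $x$, and its partners lie within $4\delta$ of $x$. Define
\[
g(y)=\exp\Big(-\frac{\|y-x\|^2}{100\delta^2}\Big),\qquad\phi=\sum_{\text{current clusters }A}g(\mu(A)).
\]

Consider any merge of clusters $A,B$ in the epoch, and put $u=g(\mu(A))$ and $v=g(\mu(B))$. By \eqref{eq:stewart} and the weighted AM--GM inequality,
\[
g(\mu(A\cup B))\le e^{\alpha\beta}u^\alpha v^\beta\le\alpha e^{\beta}u+\beta e^{\alpha}v\le u+v .
\]
The last step uses $\alpha=1-\beta\le e^{-\beta}$ and $\beta\le e^{-\alpha}$. So $\phi$ never increases during the epoch. A merge of $X$ in the period has $u,v\ge e^{-0.16}>3/4$. Since $g\le1$, such a merge lowers $\phi$ by at least $1/2$.

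When the epoch begins, the open balls of radius $\delta/(2c)$ around the centroids are disjoint. By Jensen's inequality, the average of $g$ over the ball around $y$ is at least $e^{-1/400}g(y)\ge g(y)/2$. Each ball has volume $\pi^{k/2}(\delta/2c)^k/\Gamma(k/2+1)$, and $\int g=\pi^{k/2}(10\delta)^k$. So at that time $\phi\le2(20c)^k\Gamma(k/2+1)$. The number of merges of $X$ in the period is at most twice this.
\end{proof}

\subsection{Lower Bound from Rotated Cubes}

\begin{lemma}
Let $q=k-1\ge4$ and $N=\lceil(\sqrt q/2)^{q-1}/2^{2q+1}\rceil$. There are $101\cdot2^qN$ points in $\R^k$, with polynomial aspect ratio, that have an exact centroid HAC of height at least $N$.
\end{lemma}
\begin{proof}
We describe the input before scaling. Call the points of $\{\pm\frac12\}^j\times\{0\}^{q-j}$, for $0\le j\le q$, the \emph{nodes} of the cube $\{\pm\frac12\}^q$. There are fewer than $2^{q+1}$ nodes. We choose $N$ rotated copies of this cube in $\R^q\times\{0\}$, so that each vertex of a copy is at distance more than $1$ from each node of every earlier copy.

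To see that this is possible, rotate the next copy uniformly at random. Each of its vertices is uniform on a sphere of radius $\sqrt q/2$. Surface area of convex bodies is monotone under inclusion, so a unit ball contains at most a $(2/\sqrt q)^{q-1}$ fraction of this sphere. The failure probability is thus at most $2^q(N-1)2^{q+1}(2/\sqrt q)^{q-1}<1$.

Add $100\cdot2^qN$ evenly spaced points on a segment of the last axis with length $0.01$ and center $0.9e_k$. These merge first, forming a cluster $X$. Then process the cubes in order. Collapse the coordinates $q,q-1,\dots,1$ of the current cube in turn, by merges of value exactly $1$. Then merge the resulting cluster, which sits at the origin, with $X$.

We check that this is an exact HAC. Throughout, $\mu(X)=\theta e_k$ with $0.89\le\theta\le0.9$. So $X$ is at distance at least $\sqrt{0.89^2+1/4}>1$ from every nonzero node. Two coexisting clusters of one cube differ by $1$ in one of that cube's coordinates. Clusters of different cubes are more than $1$ apart. Hence each merge of value $1$ is minimal, and so is each merge with $X$, whose value is at most $0.9$. The cluster $X$ absorbs $N$ cubes one after another.
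\end{proof}

\section{Parallel Hardness for Centroid HAC}\label{sec:hard}

We now prove Theorems~\ref{thm:hard} and~\ref{thm:lowhard}. A \emph{NOR circuit} has gates $1,\dots,m$ and wires $(g',g)$ with $g'<g$. Each gate has at most two incoming and two outgoing wires. A gate has value $1$ exactly when none of its in-neighbors has value $1$.

Evaluating a designated gate $g^*$ is P-complete under logspace reductions \cite{ghr}. It is the topologically ordered circuit value problem, with constants and gates written using NOR and with fan-out reduced by double negations. By appending a double negation and isolated gates, we may assume that $g^*$ has exactly one incoming wire $e^*$ and that $m$ is a power of two.

\subsection{Reduction from NOR Circuits to Centroid HAC}

\begin{definition}[Dispatcher]
A dispatcher has $m$ \emph{lanes} and $S$ \emph{layers}. Each layer partitions the lanes into \emph{stations} and labels every lane \emph{early} or \emph{late}. It must have the following property. Place the numbers $1,\dots,m$ on the lanes in any order. At each layer, permute the numbers within each station in any way that gives its smallest numbers to its early lanes. Then every number $g$ ends on lane $g$.
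\end{definition}

We use two dispatchers. The \emph{halving dispatcher} has $S=\log_2m$. Its $j$th layer consists of $2^{j-1}$ equal blocks of consecutive lanes, and the first half of each block is early. Batcher's \emph{bitonic sorting network} \cite{batcher} is a dispatcher with $S=O(\log^2m)$ in which every station has two lanes. Both can be constructed in logarithmic space.

\paragraph{Items.} Fix a dispatcher and an integer $L\ge3$. Put $\Lambda=(S+5)L$, $M=10^3$ and $Q=10^5$. Lane $i$ consists of \emph{items} $v_{i,0},\dots,v_{i,\Lambda}$. The item $v_{i,\ell}$ has \emph{level} $\ell$ and weight $M^\ell$. It also has a private \emph{sink}, which is a further item of weight $M^{\ell+4}$. Let $V$ be the set of all items.

If lane $i$ belongs to a station of layer $j$, then $v_{i,jL}$ is an \emph{entry} of that station and $v_{i,jL+1}$ is an \emph{exit}. If $e=(g',g)$ is the $j$th incoming wire of $g$ and the $j'$th outgoing wire of $g'$, put
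\[
z_e=v_{g,(S+j)L},\qquad y_e=v_{g',(S+2+j')L}.
\]
Note that $z_e$ has a lower level than $y_e$.

\paragraph{Vectors.} Each item $v$ receives a vector $p_v$ of nonnegative integers. To \emph{link} two items with strength $\sigma$, create $\sigma$ new coordinates in which these two items have a $1$ and all others have a $0$.
\begin{enumerate}
\item Link each lane item to its sink with strength $1$.
\item Link $y_e$ to $z_e$ with strength $3$, for every wire $e$.
\item Link $v_{i,\ell}$ to $v_{i,\ell+1}$ unless $v_{i,\ell}$ is an entry. The strength is $11$ if $\ell=0$, it is $2$ if $v_{i,\ell}$ is some $y_e$, and it is $10$ otherwise.
\item Give each station one new coordinate. In it the entries have a $1$, the late exits have a $2$, and the early exits have a $3$.
\item Give each item enough private coordinates equal to $1$ to make $\|p_v\|^2=Q$.
\end{enumerate}
The \emph{affinity} of distinct items is $\aff(u,v)=\langle p_u,p_v\rangle\in\{0,\dots,11\}$. We have $\|p_u-p_v\|^2=2Q-2\aff(u,v)$ and $\|p_v\|_1\le Q$.

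\paragraph{The token game.} We will show that HAC is forced to play the following game. A state partitions $V$ into \emph{parts}: untouched single items, stopped tokens, and at most one running token. Each part has a \emph{head}, and an untouched item is its own head. Initially all items are untouched. The legal moves are as follows.
\begin{itemize}
\item If no token is running, merge an untouched pair $v_{i,0},v_{i,1}$ into a running token with head $v_{i,1}$. If there is no such pair, the game ends.
\item If a token with head $h$ is running, merge it with another part whose head $v$ maximizes $\aff(h,v)$. If $v$ is heavier than $h$, then $v$ becomes the head. If the head is now a sink, the token stops.
\end{itemize}

\subsection{Proof of Correctness of Reduction}

Let $u_1$ and $u_2$ be the items just before and just after $z_{e^*}$ on its lane. Let $u_3$ be the sink of $u_1$.

\begin{lemma}\label{lem:game}
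Consider the end of any play. If $g^*$ has value $1$, then $u_1,u_2$ share a part and $u_3$ is untouched. Otherwise $u_1,u_3$ share a part and $u_2$ is untouched.
\end{lemma}
\begin{proof}
We show by induction that every move of a running token absorbs an untouched item, in one of three ways. The token \emph{advances} from an entry to an exit of the same station, or from any other item to its lane successor. It \emph{sweeps} $z_e$ while its head is $y_e$, and the head does not change. Or it \emph{stops} at the sink of its head.

Suppose that all earlier moves were of this form, and let $h$ be the head. The sink of $h$ is untouched. If $h$ is not an exit, its lane predecessor is in the token. If $h$ has a lane successor that is neither an exit nor some $z_e$, that successor is untouched. The heads of the other tokens are sinks with affinity $0$ to $h$. There are four cases.
\begin{enumerate}
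\item \emph{$h$ is an entry.} Each earlier visit to the station used one entry and one exit, so some exit is untouched. The token advances to an early exit (affinity $3$) if one is left, and otherwise to a late exit (affinity $2$). All other options have affinity at most $1$.
\item \emph{$h=y_e$.} The token sweeps $z_e$ (affinity $3$) if $z_e$ is untouched. Otherwise it advances (affinity $2$).
\item \emph{$h$ ends its lane, or precedes some $z_e$ that was swept.} The only option of positive affinity is the sink, so the token stops.
\item \emph{Otherwise} the successor is untouched and has affinity $10$. All other options have affinity at most $9$, so the token advances.
\end{enumerate}
This completes the induction.

It follows that $m$ tokens are launched and that all of them cross all $S$ layers. Number the tokens in launch order. By case 1, at each station the lowest-numbered visitors take the early exits. So token $g$ leaves the dispatcher on lane $g$.

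We claim that token $g$ sweeps $z_e$ for all outgoing wires $e$ of $g$ if gate $g$ has value $1$, and sweeps nothing otherwise. Use induction on $g$. If some in-neighbor of $g$ has value $1$, then some $z_e$ on lane $g$ has been swept, and the token stops below level $(S+2)L$. If not, the token runs to the end of the lane. It finds $z_e$ untouched for each outgoing wire $e$, because the tokens of later gates have not been launched. This proves the claim.

Token $g^*$ always reaches $u_1$. It continues through $z_{e^*}$ to $u_2$ if $g^*$ has value $1$, and it stops at $u_3$ otherwise.
\end{proof}

We give each item of a part an \emph{age}. The head has age $0$. The earlier items on a token's route, back to its level-$0$ item, have ages $1,2,\dots$. An item swept from an item of age $i-1$ has age $i$. An advance raises the level by one, and a swept item has a lower level than its sweeper. So the proof above also shows the following.
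\begin{quote}
$(**)$ A part with head $h$ has at most two items of each age $i\ge1$. Each weighs at most $M^{-i}$ times as much as $h$, and is joined to $h$ by a chain of $i$ pairs of positive affinity.
\end{quote}

For a part $X$, let $p(X)$ be the weighted mean of the vectors $p_v$ with $v\in X$. Put $E(X,Y)=\|p(X)-p(Y)\|^2$. These means are nonnegative vectors of squared norm at most $Q$, so $E(X,Y)\le2Q$.

\begin{lemma}\label{lem:gap}
In any state of a play, suppose that merging $X,Y$ is legal and merging $X',Y'$ is not. Then the heads of $X,Y$ have positive affinity, and $E(X',Y')\ge E(X,Y)+1$.
\end{lemma}
\begin{proof}
Positive affinity was shown in the proof of Lemma~\ref{lem:game}. In a stopped token, all but a $2M^{-4}$ fraction of the weight is in the sink. Its mean is therefore within $2M^{-4}\sqrt{2Q}$ of the sink's vector. Replacing stopped tokens by their heads thus changes any value of $E$ by at most $16QM^{-4}<0.01$.

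If no token is running, legal pairs have $E=2Q-22$. All other pairs have heads of affinity at most $10$, so they have $E\ge2Q-20.01$.

Now suppose that a token $X$ with head $h$ is running. Let $\lambda_u$ be the fraction of its weight in item $u$. The token contains an item one level below $h$, so $\lambda_h\le M/(M+1)$. By $(**)$, $1-\lambda_h\le2/(M-1)$. Hence
\[
\|p(X)\|^2\le Q\sum_u\lambda_u^2+11\le Q\lambda_h+11\le Q-88 .
\]
For $v\notin X$ we have $|\langle p(X),p_v\rangle-\aff(h,v)|\le11(1-\lambda_h)<0.025$. So every other part $Z$, with head $v$, satisfies
\[
\big|E(X,Z)-\big(\|p(X)\|^2+Q-2\aff(h,v)\big)\big|\le0.06 .
\]
Affinities are integers, so an illegal pair containing $X$ exceeds a legal pair by at least $1.88$. Moreover, legal pairs have $E\le2Q-88$, while pairs not containing $X$ have $E\ge2Q-22.01$.
\end{proof}

\subsection{Reducing the Dimension}

A \emph{layout} of \emph{load} $B$ is a map $\pi:V\to\{0,\dots,|V|\}^q$, with $q\ge1$, that sends at most $B$ items to each point and places items of positive affinity at distance at most $1$. Like $p$, maps on items are extended to parts by weighted means.

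\begin{lemma}\label{lem:embed}
Given the vectors $p_v$ and a layout, one can compute in space $O(q+\log|V|)$ a map $f:V\to\mathbb{Q}^{k}$, with $k=O(q+\log B)$, that has the following property. Any two parts $X,Y$ in a state of a play satisfy $\|f(X)-f(Y)\|^2\ge E(X,Y)-0.1$. If their heads have positive affinity, then also $\|f(X)-f(Y)\|^2\le E(X,Y)+0.1$.
\end{lemma}
\begin{proof}
Say that $v$ \emph{uses} coordinate $j$ if $p_v$ is nonzero there. The \emph{home} of $j$ is the position under $\pi$ of the first item that uses it. All items that use $j$ lie within distance $1$ of its home, and at most $QB$ coordinates share a home.

Color $j$ by its home modulo $6000$, together with its rank among the coordinates with that home. There are at most $6000^qQB$ colors. Distinct coordinates of the same color have homes at least $6000$ apart. By Lemma~\ref{lem:code} in the appendix, we can assign to the colors rational unit vectors in dimension $O(q+\log B)$ whose pairwise inner products are at most $\xi=10^{-13}$ in absolute value. Let $G$ be the matrix whose $j$th column $G_j$ is the vector of the color of $j$. Set
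\[
f(v)=\big(Gp_v,\ \pi(v)/10\big).
\]

By $(**)$, $\pi(X)$ is within $\sum_{i\ge1}2iM^{-i}<1$ of the position of the head of $X$. If the heads of $X,Y$ are more than $5000$ apart, the second block of $f$ alone contributes at least $499.8^2>2Q$. The heads then have affinity $0$, and we are done.

Otherwise let $x=p(X)-p(Y)$, so that $\|x\|_1\le2Q$. Call a coordinate \emph{near} if it is used by an item of age at most $5$ in $X$ or $Y$. The homes of near coordinates are within $5012$ of each other, so their colors are distinct. By $(**)$, the other coordinates of $x$ have total absolute value at most $2Q\sum_{i\ge6}2M^{-i}\le5QM^{-6}$. Therefore
\[
\big|\|Gx\|^2-\|x\|^2\big|\le\sum_{j\ne j'}|x_jx_{j'}\langle G_j,G_{j'}\rangle|\le4Q^2\xi+20Q^2M^{-6}<0.01 .
\]
The second block adds a nonnegative amount. If the heads have positive affinity, this amount is at most $(3/10)^2=0.09$.
\end{proof}

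\begin{lemma}\label{lem:instance}
Let $0\le\eps\le10^{-6}$ and let $q$ be fixed. Given a layout of load $B$, one can construct an instance of $(1+\eps)$-approximate promise decision HAC with $\dCen$ whose answer is the value of $g^*$. It has $n$ points with $m\le n\le m2^{O(\Lambda)}$, dimension $O(q+\log B)$ and aspect ratio $\poly(n)$. The construction uses space $O(\log n)$.
\end{lemma}
\begin{proof}
Let $n$ be the total weight of the items. Replace each item $v$ of weight $w$ by a group of $w$ collinear points, with spacing $1/(100n)$ and centroid $f(v)$. Mark one point in each of the groups of $u_1,u_2,u_3$. The bounds on size, dimension, aspect ratio and space are immediate.

Each group has diameter at most $0.01$. By Lemma~\ref{lem:embed}, the centroids of distinct groups are at least $\sqrt{2Q-23}$ apart. So every $(1+\eps)$-approximate HAC first turns each group into one cluster, which gives the initial state of the game.

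From then on, the cluster of a part $X$ has centroid $f(X)$. By Lemmas~\ref{lem:gap} and~\ref{lem:embed}, the squared value of an illegal merge exceeds that of a legal merge by a factor of at least
\[
1+\frac{0.8}{2Q+1}>(1+10^{-6})^2 .
\]
Hence the HAC makes only legal moves until the game ends. Lemma~\ref{lem:game} gives both the promise and the answer.
\end{proof}

\subsection{Concluding our Hardness Results}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Use the halving dispatcher and $L=3$, so that $\Lambda=O(\log m)$. Take $q=1$ and $\pi\equiv0$, which has load $|V|$. Lemma~\ref{lem:instance} is then a logspace reduction with $n=\poly(m)$ and $k=O(\log n)$.
\end{proof}

In constant dimension we need a layout of constant load. We pay for it with longer lanes.

\begin{lemma}\label{lem:layout}
Fix an integer $q\ge1$. Use the bitonic dispatcher, and let $b=\lceil(m(S+6))^{1/q}\rceil$ and $L=2qb+1$. Then there is a logspace-computable layout in dimension $2q+1$ with load at most $24$.
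\end{lemma}
\begin{proof}
Group the lane items whose level is a multiple of $L$ into \emph{junctions}. The two entries of a station form a junction, each pair $\{y_e,z_e\}$ forms a junction, and each remaining such item is a junction by itself. There are at most $m(S+6)\le b^q$ junctions. Give them distinct addresses $u\in\{1,\dots,b\}^q$, and place the junction with address $u$ at $(u,u,0)$.

Consider a lane segment $v_{i,jL},\dots,v_{i,(j+1)L}$ from junction $u$ to junction $u'$, and let $\Delta=\|u-u'\|_1\le qb$. Place its items along the following walk of $L$ steps:
\begin{enumerate}
\item stay in place for one step;
\item go $qb-\Delta$ steps up the last axis, and come back down;
\item follow a shortest grid path to $(u,u',0)$, and then one to $(u',u',0)$.
\end{enumerate}
Place each sink with its item. The stationary step puts the exits of a station at the same point as its entries, so this is a layout.

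Every point $(x,x',z)$ on the walk has $x=u$ or $x'=u'$. At most two segments start at a junction and at most two end there. So each grid point lies on at most four walks, and each walk visits it at most three times. Counting sinks, the load is at most $24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowhard}]
Fix $q$. In Lemma~\ref{lem:layout} we have $\Lambda=O(m^{2/q})$. So Lemma~\ref{lem:instance} gives an instance with $\log n=O(m^{2/q})$ in dimension at most $Cq$, where $C$ is an absolute constant. It can be padded with zeros to any larger fixed dimension.

Logspace-uniform circuits of depth $O(\log^an)$, with $a\ge1$, can be evaluated in space $O(\log^an)$ \cite{borodin}. If such circuits solve these instances, then composing with the reduction evaluates NOR circuits in space $O(m^{2a/q})$.

If part 1 fails, then $a(k)/k$ is arbitrarily small for suitable large $k$, and we take $q=\lfloor k/C\rfloor$. If part 2 fails, then one exponent $a$ works for every fixed $q$, because $Cq\le k(n)$ for all large $n$. In both cases $2a/q$ can be made arbitrarily small. Every language in P reduces in logspace to NOR circuits with $N^{O(1)}$ gates, where $N$ is the input length. So $\mathrm{P}\subseteq\mathrm{DSPACE}(N^\delta)$ for every $\delta>0$, contrary to the assumption.
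\end{proof}

\appendix
\section{Proofs from Section~\ref{sec:hard}}

The following construction of nearly orthogonal vectors from linear codes is standard.

\begin{lemma}\label{lem:code}
Fix $\xi>0$. Given $s\ge1$, one can compute in space $O(s)$ rational unit vectors $g_x\in\R^{O(s)}$, for $x\in\{0,1\}^s$, such that $|\langle g_x,g_y\rangle|\le\xi$ whenever $x\ne y$.
\end{lemma}
\begin{proof}
Let $\ell=O(s)$ be a perfect square with $2e^{-\xi^2\ell/2}<2^{-s}$. Let $A$ be a uniformly random $\ell\times s$ Toeplitz matrix over $\mathbb{F}_2$. For each $x\ne0$, the vector $Ax$ is uniform. By Hoeffding's inequality and a union bound, some choice of $A$ satisfies $|\sum_i(-1)^{(Ax)_i}|\le\xi\ell$ for all $x\ne0$. A Toeplitz matrix is described by $\ell+s-1$ bits, so exhaustive search finds such a matrix in space $O(s)$. Put $(g_x)_i=(-1)^{(Ax)_i}/\sqrt\ell$. Then $\langle g_x,g_y\rangle=\frac1\ell\sum_i(-1)^{(A(x+y))_i}$, which gives the bound.
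\end{proof}

\end{document}
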